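\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fl}{\mathit{Fl}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Unstable and stable breathers in the topological discrete sine-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that the one-site breathers of the weakly coupled topological discrete sine-Gordon system are spectrally and nonlinearly unstable, whatever their period. Spectral instability was previously known only numerically, over a bounded range of periods. The system is then shown to possess stable breathers as well. An explicit two-site family is spectrally stable at weak coupling for most periods. Moreover, for every lattice spacing $1<h\le2$ there is a spectrally stable breather of each energy up to $1-1/h$ times the kink energy. This last result involves no small parameter.
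\end{abstract}

\section{Introduction}

Breathers, solutions which are periodic in time and localized in space, are rare in continuum field theories but common on lattices. In chains of weakly coupled oscillators they arise by continuation from the decoupled limit \cite{macaub}, and those continued from a single excited site are linearly stable under nonresonance conditions \cite{aub,macsep}. Stability has also been analysed when coupling and amplitude are small together \cite{ppp}. At finite coupling there are existence theorems for small amplitudes \cite{bpp}, and a criterion for changes of stability \cite{kcp}, but whether a given breather is stable is usually decided numerically.

The topological discrete sine-Gordon (TDSG) system of Speight and Ward \cite{tdsg} was designed to retain the Bogomol'nyi bound of the continuum model. Its weak coupling limit is lattice spacing $h=2$, where neighbouring sites still interact nonlinearly. Haskins and Speight \cite{hasspe} proved that the one-site breathers of this limit continue to $h<2$. Speight \cite{spe} reduced their stability at $h=2$ to a Hill equation and, integrating it numerically, found an unstable multiplier at every period he could reach. He also found instability at sixteen sample points with $1.75\le h<2$.

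Two questions remain. Does the instability hold at every period, and for the nonlinear flow? And does the system have any stable breathers? We answer both affirmatively, on the infinite lattice. Theorem \ref{th1} proves the instability and gives the size of the multiplier, including in the numerically inaccessible limit of long period. Theorem \ref{th2} exhibits stable two-site breathers. Theorem \ref{th3} constructs stable breathers for all $1<h\le2$, in an explicit range of energies.

Unstable site-centred and stable bond-centred breathers are known in other nonlinearly coupled lattices, see for example \cite{oje,gorfla}. The idea that a variational characterization can force an antiperiodic orbit to be elliptic comes from Dell'Antonio, D'Onofrio and Ekeland \cite{dde}, who treated symmetric convex energy surfaces in finite dimensions. The breathers of Theorem \ref{th3} are also analogous to the ground states of the discrete nonlinear Schr\"odinger equation \cite{wei}, but the stability of those rests on a conserved norm which is absent here.

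\section{Breathers in the TDSG system}
\label{bre}

Let $0<h\le2$. The TDSG equation for $\psi(t)\in\ell^2(\Z)$ is $\ddot\psi=-V'(\psi)$, where
\begin{equation}\label{V}
V(\psi)=\sum_n\left[\frac{1-\cos(\psi_{n+1}-\psi_n)}{h^2}
+\frac{1-\cos(\psi_{n+1}+\psi_n)}{4}\right].
\end{equation}
We abbreviate this to $V=\sum_b w_b(1-\cos b(\psi))$, where $b$ runs over the linear forms $\psi_{n+1}\mp\psi_n$, with weights $w_b=h^{-2}$ and $\frac14$. The norm and inner product of $\ell^2$ are written $|\psi|$ and $\psi\cdot\chi$. The operator $L=V''(0)$ satisfies
\[
L\chi\cdot\chi=|\chi|^2+\left(h^{-2}-\tfrac14\right)\sum_n(\chi_{n+1}-\chi_n)^2,
\qquad 1\le L\le 4/h^2 .
\]
The Hamiltonian is $H=\frac12|\dot\psi|^2+V$, and the energy $E=hH/2$ is normalized so that a static kink has $E=1$. The $n$th term of (\ref{V}) is at least $h^{-1}|\cos\psi_{n+1}-\cos\psi_n|$, which is the Bogomol'nyi argument of \cite{tdsg}. Summing on both sides of any site $n$ gives
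\begin{equation}\label{bog}
1-\cos\psi_n\le E .
\end{equation}

By a breather we mean a nonconstant solution in $\ell^2$ with some period $T=2\pi/\omega$. All our breathers satisfy $\psi(t+\tau)=-\psi(t)$, where $\tau=T/2$, so the linearized equation
\begin{equation}\label{lin}
\ddot y+V''(\psi(t))y=0
\end{equation}
has period $\tau$. Its time $\tau$ map $M$ acts on $X=\ell^2\oplus\ell^2$ and preserves the form $\Omega((q,p),(\tilde q,\tilde p))=q\cdot\tilde p-p\cdot\tilde q$. Hence it also preserves
\[
Q(v)=\Omega(v,Mv).
\]
The vector $v_0=(\dot\psi(0),\ddot\psi(0))$ is nonzero and satisfies $Mv_0=-v_0$. The Floquet map is $\fl=M^2$, and the breather is \emph{spectrally stable} if $\fl$ has no spectrum outside the closed unit disk. We call a quadratic form \emph{definite} if it has one sign and its modulus is at least a positive multiple of the squared norm.

At $h=2$ the equation of motion is
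\[
\ddot\psi_n=-\tfrac12\sin\psi_n(\cos\psi_{n+1}+\cos\psi_{n-1}).
\]
We consider two families of solutions, parametrized by their amplitude $A\in(0,\pi)$. Sites not mentioned stay at $0$, and $K(k)$ is the complete elliptic integral of modulus $k$. The \emph{one-site breather} \cite{tdsg} has $\psi_0=\theta$, where $\ddot\theta=-\sin\theta$, so
\[
\sin\frac\theta2=k\sn(t,k),\qquad k=\sin\frac A2,\qquad T=4K(k).
\]
The \emph{two-site breather} has $\psi_0=\psi_1=\theta$, where
\begin{equation}\label{two}
\ddot\theta=-\sin\theta\cos^2\frac\theta2,\qquad
\frac12\dot\theta^2=\cos^4\frac\theta2-\cos^4\frac A2 .
\end{equation}
Here $x=\tan\frac\theta2$ obeys Duffing's equation $\ddot x=-(x+x^3)\cos^4\frac A2$, so
\[
\tan\frac\theta2=\tan\frac A2\,\cn\Big(t\cos\frac A2,\kappa\Big),\qquad
\kappa=\frac{\sin(A/2)}{\sqrt2},\qquad T=\frac{4K(\kappa)}{\cos(A/2)} .
\]
In both families $dT/dA>0$, and $T$ ranges over $(2\pi,\infty)$.

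In both cases (\ref{lin}) splits into scalar equations. The variable $y_0$, respectively $y_0+y_1$, obeys the linearization of the equation for $\theta$. We call this the phase block. On it $M$ has the double eigenvalue $-1$, and since $dT/dA\ne0$ its only antiperiodic solutions are the multiples of $\dot\theta$. The variables $y_{\pm1}$, respectively $y_{-1}$, $y_2$ and $y_0-y_1$, all obey
\begin{equation}\label{hill}
\ddot y+\cos^2\frac{\theta(t)}2\;y=0 .
\end{equation}
(For $y_0-y_1$ the coefficient is $\frac12\cos\theta(1+\cos\theta)+\frac12\sin^2\theta=\cos^2\frac\theta2$.) Every other site obeys $\ddot y+y=0$.

Let $y_{\rm e},y_{\rm o}$ be the solutions of (\ref{hill}) with initial data $(1,0)$ and $(0,1)$. Since the coefficient is even, the time $\tau$ map of (\ref{hill}) is \cite{magwin}
\begin{equation}\label{mono}
\begin{pmatrix}\Delta/2&2y_{\rm o}\dot y_{\rm o}\\ 2y_{\rm e}\dot y_{\rm e}&\Delta/2\end{pmatrix},
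\qquad \Delta=4y_{\rm e}\dot y_{\rm o}-2=4\dot y_{\rm e}y_{\rm o}+2,
\end{equation}
with all functions evaluated at $\tau/2$.

Suppose that $\Delta\ne-2$ and that $T/2\pi$ is not an odd integer. Consider $\tau$-antiperiodic functions which are even about a turning point of $\theta$. On these, each of the three types of scalar operator is injective, and so invertible from $C^2$ to $C^0$ by a Green's function. The implicit function theorem in $C^2(\R,\ell^2)$ then continues the breather to a continuous family $\psi^h$ of period $T$, for $h$ near $2$. The associated map $M$ is norm continuous in $h$. For the one-site breather with $T\notin2\pi\Z$, this is the family of \cite{hasspe}, by the local uniqueness proved there.

\section{Spectral and nonlinear instability}

\begin{theorem}\label{th1}
Consider the one-site breather of any period $T>2\pi$.

(a) The period $T$ multipliers of (\ref{hill}) are real numbers $\lambda^{\pm1}$ with
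\begin{equation}\label{low}
\ln\lambda\ge\pi\tan^2(A/4)>0 .
\end{equation}
The ratio $\ln\lambda/(\pi\tan^2(A/4))$ tends to $1$ as $T\to2\pi$. As $T\to\infty$,
\begin{equation}\label{asy}
\lambda\sim\Big(\frac{\sin\pi\nu}{\pi}\Big)^2T^2,\qquad \nu=\frac{\sqrt5-1}2 .
\end{equation}

(b) If $T/2\pi$ is not an odd integer and $h$ is close enough to $2$, then $\psi^h$ exists and is spectrally unstable. It is also orbitally unstable: there is $\epsilon>0$ such that some solutions starting arbitrarily close to its orbit in $X$ reach distance $\epsilon$ from that orbit.
\end{theorem}

\begin{proof}
Equation (\ref{hill}) is $\ddot y+y\dn^2t=0$. We take the Jacobi amplitude $\varphi$ as independent variable, a substitution used in \cite{hasspe} to exclude odd periodic solutions. Thus $\dot\varphi=D=(1-k^2\sin^2\varphi)^{1/2}$, the period $T$ becomes $2\pi$, and the equation becomes $(Dy')'+Dy=0$. Put
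\[
p=\sqrt D\,(y\cos\varphi-y'\sin\varphi),\qquad
q=-\sqrt D\,(y\sin\varphi+y'\cos\varphi).
\]
Then
\begin{equation}\label{coop}
\begin{pmatrix}p\\q\end{pmatrix}'
=r\begin{pmatrix}-\cos2\varphi&\sin2\varphi\\ \sin2\varphi&\cos2\varphi\end{pmatrix}
\begin{pmatrix}p\\q\end{pmatrix},
\qquad r=-\frac{D'}{2D}=\frac{k^2\sin2\varphi}{4D^2}.
\end{equation}
The off-diagonal entry $r\sin2\varphi$ is positive except at isolated points. So the flow preserves the quadrant $p,q>0$, and its period map has positive entries and determinant $1$. Let $\lambda$ be the Perron eigenvalue of this map. Along the corresponding positive solution,
\[
(pq)'=r\sin2\varphi\,(p^2+q^2)\ge2r\sin2\varphi\;pq .
\]
With $k'=\sqrt{1-k^2}=\cos(A/2)$, this gives
\[
\ln\lambda\ge\int_0^{2\pi}\frac{k^2\sin^2\varphi\cos^2\varphi}{1-k^2\sin^2\varphi}\,d\varphi
=\pi\,\frac{1-k'}{1+k'},
\]
which is (\ref{low}). For small $k$ the period map of (\ref{coop}) is
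$1+\frac{\pi k^2}4\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(k^4)$,
so $\ln\lambda\sim\pi k^2/4\sim\pi\tan^2(A/4)$.

Now let $k\to1$. On $[0,K]$ we have $\dot\varphi\ge\cos\varphi$, so $0\le\cn t\le\sech t$. Also $\dn^2=k'^2+k^2\cn^2$, $k'K\to0$, and $\cn t\to\sech t$ pointwise. By dominated convergence,
\[
\int_0^K(1+t)\,|\dn^2t-\sech^2t|\,dt\to0 .
\]
Let $Y_{\rm e},Y_{\rm o}$ solve $\ddot Y+Y\sech^2t=0$ with data $(1,0)$ and $(0,1)$, and let $s_{\rm e},s_{\rm o}$ be their slopes at $+\infty$. Write both equations in Volterra form and apply Gronwall's inequality to $(y-Y)/(1+t)$. This gives $y_{\rm e}(K)/K\to s_{\rm e}$ and $\dot y_{\rm o}(K)\to s_{\rm o}$. By (\ref{mono}), $\Delta/T\to s_{\rm e}s_{\rm o}$.

Since $\nu(\nu+1)=1$, the Legendre function $P_\nu(\tanh t)$ solves the limiting equation, and it tends exponentially to $1$ at $+\infty$. Taking Wronskians shows that it equals $s_{\rm o}Y_{\rm e}-s_{\rm e}Y_{\rm o}$, so its slope at $-\infty$ is $-2s_{\rm e}s_{\rm o}$. But $P_\nu(x)\sim\pi^{-1}\sin(\pi\nu)\ln(1+x)$ as $x\to-1$, so $s_{\rm e}s_{\rm o}=-\pi^{-1}\sin\pi\nu$. As $\lambda+\lambda^{-1}=\Delta^2-2$, (\ref{asy}) follows.

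For (b), part (a) gives $|\Delta|>2$, so $\psi^h$ exists. At $h=2$ the spectrum of $\fl$ is $\{\lambda^{\pm1},1,e^{\pm iT}\}$, and $\lambda$ has multiplicity two. For nearby $h$, therefore, $\fl$ has no spectrum on the circle $|z|=\sqrt\lambda$ and has two eigenvalues, counted with multiplicity, outside it.

The nonlinear time $T$ map $P$ is a smooth diffeomorphism of $X$ which fixes every point of the orbit $\Gamma$ of $\psi^h$. Its derivative at the initial point $z_0$ is $\fl$. Given this spectral gap, the strong unstable manifold theorem \cite{hps} provides a two-dimensional manifold through $z_0$ on which $P^{-j}z\to z_0$ as $j\to\infty$. Take $z\ne z_0$ on it. Then $z$ is not fixed by $P$, so $\epsilon=\dist(z,\Gamma)>0$, and the solutions starting at $P^{-j}z$ have the required property.
\end{proof}

\section{Spectral stability at weak coupling}

The two-site breather drives (\ref{hill}) more slowly than the one-site breather of the same amplitude. This moves the equation out of the resonance just found.

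\begin{theorem}\label{th2}
Let $\mathcal S$ be the set of periods for which the two-site breather continues to spectrally stable breathers $\psi^h$ for all $h$ close enough to $2$. Then $\mathcal S\supset(2\pi,4\pi)$, and
\[
\lim_{R\to\infty}\frac1{\ln R}\int_{\mathcal S\cap[0,R]}\frac{dT}T
=1-\frac2\pi\arctan\frac1{\sqrt2\,\sinh(\pi\sqrt7/4)}\approx0.89 .
\]
\end{theorem}

\begin{proof}
Write $c=\cos^2(\theta/2)$, and first let $\pi<\tau<2\pi$. By (\ref{two}), $\theta$ and $-\dot\theta$ solve Hill equations with coefficients $c\,\theta^{-1}\sin\theta$ and $c-\sin^2\theta$. Except at isolated times, both are less than $c$, and $c<1$. Compare Pr\"ufer angles $\alpha=\arg(\dot y+iy)$ on $[0,\tau/2]$. The angle of $\theta$ runs from $\pi/2$ to $\pi$, and that of $-\dot\theta$ from $0$ to $\pi/2$. With coefficient $1$ the angle would advance by $\tau/2<\pi$. Hence, at $\tau/2$,
\[
\pi<\alpha_{\rm e}<3\pi/2,\qquad \pi/2<\alpha_{\rm o}<\pi .
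\]
That is, $y_{\rm e},\dot y_{\rm e},\dot y_{\rm o}<0<y_{\rm o}$. By (\ref{mono}), $|\Delta|<2$, and on each copy of (\ref{hill}) the form $Q=2y_{\rm e}\dot y_{\rm e}\,q^2-2y_{\rm o}\dot y_{\rm o}\,p^2$ is positive definite. So is $Q=-(q^2+p^2)\sin\tau$ on the remaining sites.

For $h$ near $2$, the spectral subspace of $M$ belonging to a small disk about $-1$ remains two-dimensional and symplectic. It contains $v_0$, so both its eigenvalues are $-1$. On the complementary spectral subspace $Q$ remains positive definite, so it defines an equivalent norm in which $M$ is an isometry. Hence $T\in\mathcal S$.

Now take any $T$ with
\begin{equation}\label{gen}
(\Delta^2-4)(\Delta-2\cos\tau)\sin\tau\ne0 .
\end{equation}
If $|\Delta|>2$, then $\psi^h$ is unstable, as in Theorem \ref{th1}. If $|\Delta|<2$, then at $h=2$ the map $M$ has four distinct nonreal eigenvalues besides the phase block. The invariant Hermitian form $i\Omega(\bar v,v)$ is definite on each of their eigenspaces. It stays definite on the perturbed spectral subspaces (Krein's argument), so $T\in\mathcal S$. It remains to find how often $|\Delta|<2$.

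Put $c_0=\cos^2(A/2)$, $ds=\sqrt c\,dt$ and $w=c^{1/4}y$. Then (\ref{two}) and (\ref{hill}) become
\[
c_s^2=2(1-c)(c^2-c_0^2),\qquad
w_{ss}+\Big(\frac78+U\Big)w=0,\qquad
U=\frac{3c}8+\frac{c_0^2}{8c}-\frac{3c_0^2}{8c^2}.
\]
As $T\to\infty$, $c_0T^2$ has a positive limit. The distance in $s$ from a maximum of $c$ to the next minimum is therefore
\[
\Phi=\sqrt{\frac2{1+c_0}}\;K\!\left(\sqrt{\frac{1-c_0}{1+c_0}}\right)
=\sqrt2\ln T+{\rm const}+o(1).
\]
Measuring $s$ from a maximum, $c\to\sech^2(s/\sqrt2)$ locally uniformly. Measuring it from a minimum, $c/c_0\to\cosh\sqrt2s$. Over one period, the equation for $c_s$ gives
\[
\int_{c<\epsilon}c\,ds=O(\epsilon),\qquad
\int_{c>c_0/\epsilon}\frac{c_0^2}{c^2}\,ds=O(\epsilon^2),\qquad
\int\frac{c_0^2}c\,ds\le2c_0\Phi\to0 .
\]
So, up to an error tending to zero in $L^1$, $U$ consists of the two bumps $\frac38\sech^2(s/\sqrt2)$ and $-\frac38\sech^2\sqrt2s$, placed alternately a distance $\Phi$ apart.

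For $w_{xx}+(\mu^2+l(l+1)\sech^2x)w=0$, the ratio of the reflection and transmission amplitudes has modulus $\tan\beta=|\sin\pi l|/\sinh\pi\mu$ \cite[\S25]{lanlif}. After rescaling, our bumps have $(l,\mu)=(\frac12,\frac{\sqrt7}2)$ and $(-\frac14,\frac{\sqrt7}4)$. Thus
\[
\tan\beta_1=\frac1{\sinh(\pi\sqrt7/2)}\;<\;
\tan\beta_2=\frac1{\sqrt2\sinh(\pi\sqrt7/4)} .
\]
In the plane wave basis, the transfer matrix of an even bump has diagonal entries $e^{\pm i\gamma}\sec\beta$ and conjugate imaginary off-diagonal entries of modulus $\tan\beta$. Multiply the two matrices, with a free phase $\sqrt{7/8}\,\Phi$ after each, and take the trace. For a fixed sign and a constant $\gamma_0$ we obtain
\[
\tfrac12\Delta\cos\beta_1\cos\beta_2=\cos\Theta\pm\sin\beta_1\sin\beta_2+o(1),
\qquad\Theta=\sqrt7\ln T+\gamma_0 .
\]
In particular, the analytic function of $T$ in (\ref{gen}) is not identically zero, so its zeros are isolated. In the limit, $|\Delta|<2$ means $-\cos(\beta_2\mp\beta_1)<\cos\Theta<\cos(\beta_2\pm\beta_1)$. This holds on a fraction $1-2\beta_2/\pi$ of each period of $\Theta$.
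\end{proof}

\section{Spectral stability at finite coupling}

Away from $h=2$ the linearized equation no longer splits. The positivity of $Q$ can nevertheless be derived from a variational principle.

\begin{theorem}\label{th3}
Let $1<h\le2$ and $0<E\le1-1/h$. The TDSG system has a breather of energy $E$ and frequency $\omega\in(1-E,1)$ for which
\begin{equation}\label{pow}
\sup_{j\in\Z}\|(1+M)^3M^j\|<\infty .
\end{equation}
In particular, its whole Floquet spectrum lies on the unit circle.
\end{theorem}

The proof has three steps. We find a ground state at each frequency, choose the frequency by a second extremal condition, and convert the second variation into a lower bound for $Q$. The first step uses the generalized Nehari manifold of Pankov \cite{pan} and Szulkin and Weth \cite{szuwet}. Throughout, $\omega_0=1-E\ge1/h$, and $C$ denotes positive constants.

\subsection*{Ground states}

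Let $g(x)=\frac12x^2-1+\cos x$ for $|x|\le\pi$. Extend $g$ to an even $C^2$ function by setting $g'(x)=x^2/\pi$ for $x\ge\pi$. With $\sigma(x)=g'(x)/x$,
\begin{equation}\label{g}
g''\ge2\sigma\ge0,\qquad xg'\ge3g,\qquad
\sigma\le\min\Big(\frac{x^2}6,\frac{|x|}\pi\Big),\qquad
Cg\ge\min(x^4,|x|^3).
\end{equation}
On $(0,\pi)$ the first inequality is equivalent to $\tan\frac x2\ge\frac x2$. It says that $g'/x^2$ is nondecreasing for $x>0$, which gives $xg'\ge3g$ and $\sigma\le|x|/\pi$. The other bounds are elementary.

The function $G(\psi)=\sum_bw_b\,g(b(\psi))$ is convex, and $V=\frac12L\psi\cdot\psi-G$ wherever all $|b(\psi)|\le\pi$. We work with this modified potential, and check later that the modification is not felt.

Let $\HH$ be the Hilbert space of locally $H^1$ maps $u:\R\to\ell^2$ with $u(\phi+\pi)=-u(\phi)$. Write $\HH=\HH^+\oplus\HH^-$, where $\HH^+$ contains the first harmonics and $\HH^-$ the higher ones. With $\av{\cdot}$ denoting the mean over a period, set
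\[
a(u)=\av{Lu\cdot u-\omega^2|u'|^2},\qquad
J_\omega(u)=\tfrac12a(u)-\av{G(u)},\qquad
N(u)=\av{G'(u)\cdot u}.
\]
The functional $J=J_\omega$ is $C^2$, and its critical points give solutions $\psi(t)=u(\omega t)$ of the modified equation. For $\omega\in[\omega_0,1)$ we have $\omega^2<1\le L\le4\omega^2$. So $a$ is positive definite on $\HH^+$ and negative definite on $\HH^-$. Define
\[
\NN_\omega=\{u\in\HH\setminus\HH^-:J_\omega'(u)=0\text{ on }\R u\oplus\HH^-\},
\qquad m(\omega)=\inf_{\NN_\omega}J_\omega .
\]
Every nonzero critical point lies in $\NN_\omega$, since $J'(u)u<0$ on $\HH^-\setminus\{0\}$.

\begin{lemma}\label{le1}
(i) If $u\in\NN_\omega$, then $J_\omega''(u)$ is negative definite on $\R u\oplus\HH^-$.

(ii) $m(\omega)$ is positive and is attained at a critical point of $J_\omega$.

(iii) $m$ is lower semicontinuous on $[\omega_0,1)$, and $m(\omega)=O((1-\omega)^{3/2})$ as $\omega\to1$.
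\end{lemma}

\begin{proof}
$J$ is uniformly concave along $\HH^-$. So for each $x\in\HH^+$ it has a unique maximizer $u(x)$ on $x+\HH^-$, and $I(x)=J(u(x))$ is $C^2$. By (\ref{g}), for real $s,z$,
\[
g''(s)(s+z)^2-g'(s)(s+2z)\ge\sigma(s)\big[(s+z)^2+z^2\big]\ge\tfrac12sg'(s).
\]
Let $u=u(x)$ and $\zeta\in\HH^-$. Subtracting $J'(u)(u+2\zeta)=J'(u)u$ from the second variation gives
\begin{equation}\label{conc}
J''(u)[u+\zeta,u+\zeta]\le J'(u)u+a(\zeta)-\tfrac12N(u).
\end{equation}
Since $N(u)>0$ for $u\ne0$, this proves (i). Maximizing over $\zeta$ also gives $I''(x)[x,x]<I'(x)x$ for $x\ne0$. Thus $t^{-1}\frac d{dt}I(tx)$ is strictly decreasing for $t>0$.

We have $I(x)\ge J(x)\ge\frac12a(x)-C\|x\|^4$. If $x=\chi\cos\phi+\tilde\chi\sin\phi$ and $u\in tx+\HH^-$, then $\av{|b(u)|}\ge t|b(\chi)|/2$, so Jensen's inequality gives
\begin{equation}\label{jen}
I(tx)\le\tfrac12t^2a(x)-G(t\chi/2).
\end{equation}
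The same holds with $\tilde\chi$, so $I(tx)\to-\infty$ as $t\to\infty$ for $x\ne0$. Hence the restriction of $I$ to each open ray has exactly one critical point, its maximum, and these points correspond to $\NN_\omega$. Therefore
\[
m(\omega)=\inf_{x\ne0}\max_{t>0}I(tx)>0 .
\]
This formula also shows that $m$ is nonincreasing.

We claim the following. \emph{If $\omega_j\to\omega$ in $[\omega_0,1)$, $J_{\omega_j}(u_j)\to d>0$ and $J_{\omega_j}'(u_j)\to0$, then $J_\omega$ has a nonzero critical point with value at most $d$.} By (\ref{g}),
\begin{equation}\label{AR}
\tfrac16N(u)\le J(u)-\tfrac12J'(u)u=\tfrac12N(u)-\av{G(u)}\le\tfrac12N(u),
\end{equation}
so $N(u_j)\le C(1+\|u_j\|)$. Test $J_{\omega_j}'(u_j)$ on $u_j^+-u_j^-$, and use H\"older's inequality with $|g'(s)|^{3/2}\le sg'(s)$. This yields $\|u_j\|\le C(1+N(u_j)^{2/3})$, so $u_j$ is bounded.

Now (\ref{AR}) gives $\liminf N(u_j)\ge2d$, while $N(u)\le C\|u\|^2\sup_{n,\phi}|u_n(\phi)|^2$. After lattice translations, we may therefore assume that the component of $u_j$ at site $0$ stays away from zero in the supremum norm. A subsequence converges weakly, and uniformly at each site, to some $u\ne0$. Testing on functions supported on finitely many sites shows that $J_\omega'(u)=0$. Fatou's lemma, applied to $\frac12N-\av G$, gives $J_\omega(u)\le d$. This proves the claim.

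Let $d$ be the infimum of $\max I$ over paths from $0$ to $\{I<0\}$, so that $0<d\le m(\omega)$. The minimax principle \cite[Theorems 2.8, 2.9]{wil} supplies $x_j$ with $I(x_j)\to d$ and $I'(x_j)\to0$. The claim, applied to $u(x_j)$, proves (ii). Applied to minimizers at frequencies $\omega_j\to\omega$, it proves lower semicontinuity.

Finally, put $\epsilon^2=1-\omega^2$, $\chi_n=\max(0,1-\epsilon|n|)$ and $x=\chi\cos\phi$. For small $\epsilon$ the right side of (\ref{jen}) is at most $C\epsilon t^2-(C\epsilon)^{-1}\min(t^3,t^4)$, whose maximum is $O(\epsilon^3)$.
\end{proof}

\subsection*{Choice of frequency}

Let $\EE=2E/h$, the required value of $H$. By Lemma \ref{le1}(iii), the function $(\EE-m(\omega))/\omega$ is upper semicontinuous, tends to $\EE$ as $\omega\to1$, and exceeds $\EE$ near $1$. It therefore attains its supremum $S$ at some point of $[\omega_0,1)$. From now on $\omega$ denotes this point, $u$ is a minimizer given by Lemma \ref{le1}(ii), and $\psi(t)=u(\omega t)$. By construction,
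\begin{equation}\label{F}
F(\tilde u,\tilde\omega):=J_{\tilde\omega}(\tilde u)+\tilde\omega S\ge\EE
\qquad\text{for }\tilde\omega\in[\omega_0,1),\ \tilde u\in\NN_{\tilde\omega},
\end{equation}
with equality at $(u,\omega)$.

Given $(x,\delta)\in\HH\times\R$, Lemma \ref{le1}(i) and the implicit function theorem provide a $C^1$ curve
\begin{equation}\label{curve}
u_\epsilon=t_\epsilon(u+\epsilon x)+\zeta_\epsilon\in\NN_{\omega(1+\epsilon\delta)},
\qquad\zeta_\epsilon\in\HH^-,\quad t_0=1,\quad\zeta_0=0 .
\end{equation}
Take $x=0$, $\delta=1$ and differentiate (\ref{F}) from the right. This gives $\omega\av{|u'|^2}\le S$, with equality if $\omega>\omega_0$. The conserved Hamiltonian of the modified equation thus has the value
\begin{equation}\label{en}
m(\omega)+\omega^2\av{|u'|^2}\le\EE,\qquad\text{with equality if }\omega>\omega_0 .
\end{equation}
In particular, $\av{|u'|^2}<\EE h^2\le2(h-1)\le2$. Antiperiodicity gives $2|u(\phi)|\le\pi\av{|u'|^2}^{1/2}$, so $|\psi|<\pi/\sqrt2$ and $|b(\psi)|\le\sqrt2|\psi|<\pi$. Hence $\psi$ solves the unmodified TDSG equation, with energy at most $E$.

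By (\ref{bog}), $|\psi_n|\le A_0:=\arccos\omega_0\le\pi/3$. Consequently
\[
\sigma(b(\psi))\le\bar\sigma:=1-\frac{\sin2A_0}{2A_0}<1-\cos^2A_0=1-\omega_0^2 .
\]
The equation $J'(u)(u^+-u^-)=0$ reads
\[
a(u^+)-a(u^-)=\sum_bw_b\big\langle\sigma(b(u))\,[b(u^+)^2-b(u^-)^2]\big\rangle .
\]
The right side is at most $\bar\sigma\av{Lu^+\cdot u^+}$, and the left side is at least $(1-\omega^2)\av{Lu^+\cdot u^+}$. Since $u^+\ne0$, we conclude that $\omega>\omega_0$. By (\ref{en}), $\psi$ has energy exactly $E$, and $(u,\omega)$ is a critical point of $F$.

We now regard elements of $\HH$ as $\tau$-antiperiodic functions of $t$. The Hessian of $\tau F(u+x,\omega(1+\delta))$ at the origin is
\[
B(x,\delta)=\int_0^\tau\Big(V''(\psi)x\cdot x-|\dot x|^2
-4\delta\,\dot\psi\cdot\dot x-\delta^2|\dot\psi|^2\Big)dt .
\]
Let $Z=\R\psi\oplus\HH^-$. Expanding (\ref{F}) along (\ref{curve}) shows that for each $(x,\delta)$ there is $z\in Z$ with $B(x+z,\delta)\ge0$. Since $B(z,0)\le0$,
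\begin{equation}\label{index}
B\ge0\quad\text{on the $B$-orthogonal complement of }Z\times\{0\}.
\end{equation}

\subsection*{The Floquet map}

Let $\Sigma=\{v\in X:\Omega(v_0,v)=0\}$, the tangent space to the energy surface. It is invariant under $M^{\pm1}$.

\begin{lemma}\label{le2}
For all $v\in\Sigma$, $\ \dist((1+M)v,\R v_0)^2\le C\,Q(v)$.
\end{lemma}

\begin{proof}
Put $W(t)=L-V''(\psi)=G''(\psi)\ge0$. Let $M_0$ be the time $\tau$ map of the phonon equation $\ddot\eta+L\eta=0$. Since $1/h<\omega<1$, the spectrum of $\tau\sqrt L$ is a compact subset of $(\pi,2\pi)$. Hence $1+M_0$ is invertible, and for $e=(q,p)$ the form
\[
Q_0(e):=\Omega(e,M_0e)=-L^{1/2}\sin(\tau\sqrt L)\,q\cdot q-L^{-1/2}\sin(\tau\sqrt L)\,p\cdot p
\]
is positive definite.

We turn a solution of (\ref{lin}) into a test function for $B$ by adding a phonon. Given $v\in\Sigma$ and $\beta\in\R$, define $e$ by
\begin{equation}\label{e}
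(1+M_0)e+(1+M)v+\beta v_0=0 .
\end{equation}
Let $y$ solve (\ref{lin}) with initial data $v$, and let $\eta$ solve the phonon equation with initial data $e$. On $[0,\tau]$ set
\[
x=y+\eta-\delta\,t\,\dot\psi,\qquad\delta=\beta/\tau .
\]
By (\ref{e}), $(x,\dot x)(\tau)=-(x,\dot x)(0)$, so $x$ extends to an element of $\HH$. On $[0,\tau]$ it satisfies $\ddot x+V''(\psi)x+2\delta\ddot\psi=-W\eta$. Integration by parts in the bilinear form of $B$ gives
\begin{equation}\label{b1}
B\big((x,\delta),(\zeta,0)\big)=-\int_0^\tau W\eta\cdot\zeta\,dt
\qquad(\zeta\in\HH).
\end{equation}

Next put $\rho=\dot\psi\cdot\dot\eta-\ddot\psi\cdot\eta$, so that $\dot\rho=-W\eta\cdot\dot\psi$. Because $v\in\Sigma$, we have $\dot\psi\cdot\dot y-\ddot\psi\cdot y=0$ at all times. Hence $\rho=\dot\psi\cdot\dot x-\ddot\psi\cdot x+\delta|\dot\psi|^2$, and
\[
B\big((x,\delta),(0,\delta)\big)
=-\delta\int_0^\tau\big(2\dot\psi\cdot\dot x+\delta|\dot\psi|^2\big)dt
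=-\delta\int_0^\tau\rho\,dt .
\]
Adding (\ref{b1}) with $\zeta=x$, and using $\int_0^\tau(t\dot\rho+\rho)\,dt=\tau\rho(\tau)$, we find
\[
B(x,\delta)=-\int_0^\tau W\eta\cdot(y+\eta)\,dt-\beta\rho(\tau).
\]
For $\zeta\in\HH^-$ it follows that
\[
B(x+\zeta,\delta)=-\int_0^\tau W\eta\cdot y\,dt-\beta\rho(\tau)
+\tau a(\zeta)-\int_0^\tau W(\eta+\zeta)\cdot(\eta+\zeta)\,dt .
\]
The last two terms are nonpositive. For the first two, note that $\frac d{dt}(y\cdot\dot\eta-\dot y\cdot\eta)=-W\eta\cdot y$ and $\rho(\tau)=-\Omega(v_0,M_0e)$. Using (\ref{e}) twice, and $v\in\Sigma$, their sum is
\[
\Omega(Mv+\beta v_0,M_0e)-\Omega(v,e)=-\Omega(v,(1+M_0)e)-Q_0(e)=Q(v)-Q_0(e).
\]
We have shown that
\begin{equation}\label{key}
B(x+\zeta,\delta)\le Q(v)-Q_0(e)\qquad\text{for all }\zeta\in\HH^- .
\end{equation}

Since $B$ is negative definite on $\HH^-$, there is a unique $\zeta\in\HH^-$ which makes $(x+\zeta,\delta)$ $B$-orthogonal to $\HH^-\times\{0\}$, and it is linear in $(v,\beta)$. Fix $v$ and apply the construction to the pairs $(\alpha v,\beta)$, with $(\alpha,\beta)\in\R^2$. Orthogonality to $(\psi,0)$ is one further linear condition, so it holds for some $(\alpha,\beta)\ne0$. For this pair, (\ref{index}) and (\ref{key}) give $Q_0(e)\le\alpha^2Q(v)$. If $\alpha=0$, then $e=0$, and (\ref{e}) forces $\beta=0$. So we may scale to $\alpha=1$, and then
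\[
\|(1+M)v+\beta v_0\|^2=\|(1+M_0)e\|^2\le C\,Q_0(e)\le C\,Q(v).\qedhere
\]
\end{proof}

To finish the proof of Theorem \ref{th3}, take any $v\in X$. Since $Mv_0=-v_0$, the vector $w=(1+M)v$ lies in $\Sigma$. For every $j\in\Z$ we have $Q(M^jw)=Q(w)\le C\|v\|^2$. By Lemma \ref{le2}, $(1+M)M^jw$ is within $C\|v\|$ of the line $\R v_0$, which $1+M$ annihilates. This proves (\ref{pow}). If $z$ is in the spectrum of $M$, the spectral mapping theorem shows that $|1+z|^3|z|^j$ is bounded over $j\in\Z$. Hence $|z|=1$. \qed

\section{Conclusion}

The instability which Speight observed numerically holds at every period and for the nonlinear flow. Its multiplier grows like $T^2$ at long periods. It is, however, a property of the one-site family and is not shared by all TDSG breathers. The two-site breathers are spectrally stable at weak coupling for $2\pi<T<4\pi$ and for most long periods, and spectrally stable breathers exist on every lattice with $1<h\le2$. The restriction $h>1$ is what allows the whole phonon band to lie between $\omega$ and $2\omega$.

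Several questions are left open. Theorem \ref{th1} is local in $h$, so instability throughout the continuation domain of \cite{hasspe} still rests on the computations of \cite{spe}. Theorems \ref{th2} and \ref{th3} concern the linearized flow only. Finally, we have not shown that the breathers of Theorem \ref{th3} are continuations of the two-site breathers.

\begin{thebibliography}{99}

\bibitem{macaub} R.S. MacKay and S. Aubry,
``Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators''
{\sl Nonlinearity} {\bf 7} (1994) 1623.

\bibitem{aub} S. Aubry,
``Breathers in nonlinear lattices: existence, linear stability and quantization''
{\sl Physica} {\bf D103} (1997) 201.

\bibitem{macsep} R.S. MacKay and J.-A. Sepulchre,
``Stability of discrete breathers''
{\sl Physica} {\bf D119} (1998) 148.

\bibitem{ppp} D.E. Pelinovsky, T. Penati and S. Paleari,
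``Existence and stability of Klein-Gordon breathers in the small-amplitude limit''
arXiv:1905.11647.

\bibitem{bpp} D. Bambusi, S. Paleari and T. Penati,
``Existence and continuous approximation of small amplitude breathers in 1D and 2D Klein-Gordon lattices''
arXiv:0909.3467.

\bibitem{kcp} P.G. Kevrekidis, J. Cuevas-Maraver and D.E. Pelinovsky,
``Energy criterion for the spectral stability of discrete breathers''
{\sl Phys.\ Rev.\ Lett.} {\bf 117} (2016) 094101.

\bibitem{tdsg} J.M. Speight and R.S. Ward,
``Kink dynamics in a novel discrete sine-Gordon system''
{\sl Nonlinearity} {\bf 7} (1994) 475.

\bibitem{hasspe} M. Haskins and J.M. Speight,
``Breathers in the weakly coupled topological discrete sine-Gordon system''
{\sl Nonlinearity} {\bf 11} (1998) 1651.

\bibitem{spe} J.M. Speight,
``Instability of breathers in the topological discrete sine-Gordon system''
arXiv:hep-th/0105074.

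\bibitem{oje} M. \"Oster, M. Johansson and A. Eriksson,
``Enhanced mobility of strongly localized modes in waveguide arrays by inversion of stability''
{\sl Phys.\ Rev.} {\bf E67} (2003) 056606.

\bibitem{gorfla} A.V. Gorbach and S. Flach,
``Compactlike discrete breathers in systems with nonlinear and nonlocal dispersive terms''
arXiv:nlin/0502063.

\bibitem{dde} G. Dell'Antonio, B. D'Onofrio and I. Ekeland,
``Periodic solutions of elliptic type for strongly nonlinear Hamiltonian systems''
in {\sl The Floer Memorial Volume} (Birkh\"auser, Basel, 1995).

\bibitem{wei} M.I. Weinstein,
``Excitation thresholds for nonlinear localized modes on lattices''
{\sl Nonlinearity} {\bf 12} (1999) 673.

\bibitem{magwin} W. Magnus and S. Winkler,
{\sl Hill's Equation} (Interscience, New York, 1966), chapter 1.

\bibitem{hps} M.W. Hirsch, C.C. Pugh and M. Shub,
{\sl Invariant Manifolds} (Springer, Berlin, 1977), section 5.

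\bibitem{lanlif} L.D. Landau and E.M. Lifshitz,
{\sl Quantum Mechanics: Non-relativistic Theory}, 3rd edition (Pergamon, Oxford, 1977).

\bibitem{pan} A. Pankov,
``Periodic nonlinear Schr\"odinger equation with application to photonic crystals''
{\sl Milan J.\ Math.} {\bf 73} (2005) 259.

\bibitem{szuwet} A. Szulkin and T. Weth,
``Ground state solutions for some indefinite variational problems''
{\sl J.\ Funct.\ Anal.} {\bf 257} (2009) 3802.

\bibitem{wil} M. Willem,
{\sl Minimax Theorems} (Birkh\"auser, Boston, 1996).

\end{thebibliography}
\end{document}
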